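\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\Xc{{\cal X}}
\def\Mc{{\cal M}}
\def\Hc{{\cal H}}
\def\Cc{{\cal C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title{On the Uniqueness of the Rolling Tachyon\\ in the $p$-adic String Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equation $p^{\frac12\partial_t^2}\Phi=\Phi^p$ contains infinitely many time
derivatives, and its linearization at the unstable vacuum has infinitely many growing
modes. We prove that, if the series of derivatives is required to converge, only one of
these modes survives in the nonlinear equation. Every such solution which in the past
grows at a smaller rate than the known Gaussian solution is a vacuum or, up to symmetry,
a rolling solution of Moeller and Zwiebach. The solution which rolls towards the true
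vacuum is shown to oscillate forever, and the growth rate of its amplitude is found.

A finiteness theorem is proved for a general class of equations with infinitely many
derivatives and is applied to the tachyon equations of bosonic and fermionic string
field theory. For the integral form of the $p$-adic equation, which admits branch points
in complex time, the answer is the opposite one: its positive solutions correspond one
to one to pairs of upper semicontinuous functions on a circle.
\end{abstract}

\section{Introduction}

The equations of motion of string field theory and of $p$-adic string theory are of
infinite order in time. It is an old question how many initial data such an equation
admits \cite{EW}. The question became concrete in the study of D-brane decay
\cite{Sen}, where one wants to know in how many ways the tachyon can leave the unstable
vacuum, and whether any of them leads to the true vacuum.

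A homogeneous tachyon field of the open $p$-adic string obeys the equation \cite{BFOW}
\begin{equation}\label{padic}
p^{\frac12\partial_t^2}\Phi=\Phi^p .
\end{equation}
Here $p\ge2$ may be any integer. The unstable vacuum is $\Phi=1$ and the true vacuum is
$\Phi=0$. The operator on the left is defined by its power series in $\partial_t^2$, and
it is often replaced by a convolution with a Gaussian.

Vladimirov and Volovich \cite{VV} began the mathematical study of the convolution form.
They proved a uniqueness theorem in an algebra of distributions, constructed a kink
joining $-1$ to $1$ for odd $p$, excluded nonnegative continuous solutions joining $0$
to $1$, and asked about real-analytic solutions. The theory of bounded solutions was
continued in \cite{V,Kh,KhKh}. The kink is not smooth: it behaves as $t^{1/p}$ at its
zero.

Moeller and Zwiebach \cite{MZ} constructed a rolling solution as a series in powers of
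$e^{\sqrt2\,t}$. They found numerically that it passes the true vacuum and then
oscillates with growing amplitude. They also asked whether the consistent initial data
for (\ref{padic}) might depend on finitely many parameters only. Perturbation theory
suggests that they do not. The equation linearized at $\Phi=1$ has the solutions
$e^{\lambda t}$ with
$$
\lambda^2=2+4\pi ij/\ln p,\qquad j\in\mathbb Z,
$$
so it admits infinitely many data \cite{BK}. Gomis, Kamimura and Ram\'{\i}rez \cite{GKR}
continued these modes to formal series for the nonlinear equation and concluded that
the rolling solutions form an infinite-dimensional manifold; see also the account in
\cite{EFZ}. Physical arguments for a finite count in related models are based on the
heat equation \cite{CMN} or on perturbative field redefinitions \cite{EFZ}. For the
rigorous theory of linear equations see \cite{CPR} and the references given there.

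In this paper we settle the question for the solutions which start at a vacuum. Suppose
that the series of derivatives in (\ref{padic}) converges locally uniformly and that
\begin{equation}\label{sub0}
\limsup_{t\to-\infty}\frac{\ln|\Phi(t)|}{t^2}<\frac{p-1}{2p\ln p}.
\end{equation}
We prove that $\Phi$ is then a vacuum or, up to symmetry, a member of the one-parameter
family of Moeller and Zwiebach. Thus the nonlinearity obstructs all the modes with
$j\ne0$. The constant in (\ref{sub0}) is sharp, and no condition is imposed as
$t\to+\infty$. The same conclusion holds for entire solutions of the convolution
equation in its usual growth class. We also prove that the oscillations seen in
\cite{MZ} never stop, and we find their rate of growth.

Analyticity on the real axis alone does not suffice. We describe all nonnegative
solutions of the convolution equation, without any growth assumption. They are
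real-analytic, and those which start at $\Phi=1$ depend on an arbitrary function. So the
two forms of (\ref{padic}) have different numbers of degrees of freedom.

The plan of the paper is the following. Section \ref{setup} contains the definitions and
the construction of the rolling solution. In Section \ref{finite} a general equation
with infinitely many derivatives is reduced to a finite-dimensional problem. The main
uniqueness theorem is proved in Section \ref{main}, and the oscillations are studied in
Section \ref{osc}. Section \ref{pos} treats the nonnegative solutions of the convolution
equation, and Section \ref{sft} the equations of string field theory.

\section{Problem Setup}\label{setup}

From now on time is measured in units of $\sqrt{\ln p}$, so that (\ref{padic}) becomes
\begin{equation}\label{eq}
e^{\frac12\partial^2}\Phi=\Phi^p .
\end{equation}
Together with it we consider the more general equation
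\begin{equation}\label{gen}
P(\partial)\,e^{\frac12\partial^2}\Phi=W(\Phi),
\end{equation}
where $P\not\equiv0$ is a polynomial of degree $d\ge0$ and $W$ is a polynomial of degree
$p\ge2$. Solutions may be complex-valued. A {\it vacuum} is a root $v$ of
$W(v)=P(0)v$. It is {\it nondegenerate} if $W'(v)\ne P(0)$. We write
$$
a=\frac{p-1}{p},\qquad L=\ln p,\qquad z=x+iy,
$$
and $C$ stands for various positive constants.

A {\it classical solution} of (\ref{gen}) is a function $\Phi\in C^\infty(\RR)$ for which
the series $U=\sum_{n\ge0}\Phi^{(2n)}/(2^nn!)$ converges locally uniformly and
$P(\partial)U=W(\Phi)$ in the sense of distributions. The integral form of (\ref{gen})
is
\begin{equation}\label{int}
P(\partial)K\Phi=W(\Phi),\qquad
K_sf(z)=\frac1{\sqrt{2\pi s}}\int_{-\infty}^\infty e^{-(z-\tau)^2/2s}f(\tau)\,d\tau,
\end{equation}
where $K=K_1$. We put $K_0f=f$. The heat flow $K_s\Phi$ was used in this problem by
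Vladimirov \cite{V}.

We call a solution of (\ref{int}) {\it regular} if it is an entire function and there is
$A\ge1$ such that
\begin{equation}\label{reg}
|\Phi(x+iy)|\le C_Q\exp\bigl(x^2/2-Q|x|+Ay^2\bigr)\quad\mbox{for every }Q>0 .
\end{equation}
In that case the functions $K_s\Phi$, $0\le s\le1$, are entire and (\ref{int}) holds on
$\CC$. The path of integration may be deformed within any horizontal strip.

\medskip
{\bf Lemma 1.} {\it {\rm(a)} Every classical solution is regular, with $A=1$.

{\rm(b)} An entire solution of (\ref{int}) is regular if $|\Phi(t)|\le Ce^{bt^2/2}$ on
$\RR$ for some $0\le b<1$.}

The bound in (b) describes the growth class considered in \cite{V}.

{\bf Proof.} (a) On $[-Q,Q]$ we have $|\Phi^{(2n)}|\le C2^nn!$. The inequality
$\max|f'|\le C(\max|f|+\max|f''|)$ then gives $|\Phi^{(2n+1)}|\le C2^n(n+1)!$. Hence
$\Phi$ extends to an entire function. Since $(2n+1)!\ge4^nn!^2$,
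\begin{equation}\label{taylor}
\sum_{j\ge0}|\Phi^{(j)}(t)|\frac{|w|^j}{j!}\le C_Q(1+|w|)^3e^{|w|^2/2},\qquad |t|\le Q .
\end{equation}
Take $t=\pm Q$ and $w=z-t$. As $Q$ is arbitrary, we get (\ref{reg}) with $A=1$. For
$s<1$ the bound (\ref{taylor}) allows us to integrate the Taylor series term by term,
which gives $K_s\Phi(t)=\sum s^n\Phi^{(2n)}(t)/(2^nn!)$. Let $s\to1$. Abel's theorem and
dominated convergence show that $U=K\Phi$.

(b) The function $W(\Phi)=P(\partial)K\Phi$ is $O(e^{M|z|^2})$ for some $M>0$, and hence
so is $\Phi$. The function $\Phi(z)\exp(-bz^2/2+iMz^2)$ is bounded on both sides of the
angle $0\le\arg z\le\pi/4$. By the Phragm\'en--Lindel\"of theorem it is bounded inside.
The other three angles adjacent to the real axis are treated in the same way. Thus
$|\Phi|\le C\exp(bx^2/2+2M|xy|)$ for $|y|\le|x|$, while $|\Phi|\le Ce^{2My^2}$ for
$|y|\ge|x|$. These bounds imply (\ref{reg}) with a large $A$. Lemma 1 is proved.

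\medskip
In the new units the condition (\ref{sub0}) reads
\begin{equation}\label{sub}
\limsup_{t\to-\infty}t^{-2}\ln|\Phi(t)|<a/2 .
\end{equation}
It just fails for the Gaussian $p^{1/(2p-2)}e^{at^2/2}$ \cite{VV}, which is a classical
solution of (\ref{eq}).

We now construct the rolling solution. Put $r_0=r_1=1$ and
\begin{equation}\label{rec}
(p^{n^2}-p)\,r_n={\sum}'\,r_{n_1}\cdots r_{n_p}\quad(n\ge2),\qquad
R(\zeta)=\sum_{n\ge0}r_n\zeta^n .
\end{equation}
The prime means that $n_1+\dots+n_p=n$ and $0\le n_i<n$. This is the series of
\cite{MZ}. The rapid decay of such coefficients was studied heuristically in
\cite{FH,EFZ}; we need a two-sided estimate.

\medskip
{\bf Lemma 2.} {\it Let $\kappa>0$, $|g_0|\le1$, $|g_1|\le1$, and
$|g_n|\le2e^{-\kappa n^2}\sum'|g_{n_1}\cdots g_{n_p}|$ for $n\ge2$. Then
$|g_n|\le C^ne^{-\kappa n^2/a}$. Moreover, $\ln r_n=-Ln^2/a+O(n)$.}

{\bf Proof.} Since $1-a=1/p$, the numbers $b_n=|g_n|e^{\kappa n^2/a}$ satisfy
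$$
b_n\le2{\sum}'\exp\Bigl(-\frac\kappa a\sum_{i=1}^p(n_i-n/p)^2\Bigr)b_{n_1}\cdots b_{n_p}.
$$
Twice the sum of the exponential weights is bounded by a constant $\Theta\ge1$
independent of $n$. In each term at least two of the $n_i$ are positive. Hence
$b_n\le\Theta^{n-1}e^{\kappa n/a}$ for $n\ge1$, by induction.

This applies to $g_n=r_n$ with $\kappa=L$. In that case the opposite inequality holds
with $1$ in place of the factor $2$. Keep in it one term with all $|n_i-n/p|<1$. Its
weight is at least $\vartheta=e^{-pL/a}$, and induction gives $b_n\ge\vartheta^{n-1}$ for
$n\ge1$. Lemma 2 is proved.

\medskip
It follows that $R$ is entire and that, as $\tau\to+\infty$,
\begin{equation}\label{growth}
\ln R(e^\tau)=\frac{a\tau^2}{4L}+O(\tau),\qquad
\ln\max_nr_ne^{n\tau}=\frac{a\tau^2}{4L}+O(\tau).
\end{equation}
By (\ref{rec}) we have $R^p(\zeta)=\sum p^{n^2}r_n\zeta^n$. Therefore, for every
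$c\in\CC$,
$$
\Phi(t)=R(ce^{\lambda_0t}),\qquad\lambda_0=\sqrt{2L},
$$
is a classical solution of (\ref{eq}). Indeed, the double series obtained by applying
$e^{\frac12\partial^2}$ to it is majorized by $R^p(|c|e^{\lambda_0t})$.

\section{The Finiteness Theorem}\label{finite}

The exponents $\lambda$ of the linear modes accumulate at the directions
$\arg\lambda=\pm\pi/4$. So only finitely many of the functions $e^{\lambda z}$ are
bounded in an angle around the negative axis whose opening exceeds $\pi/2$. Our starting
point is that the nonlinearity forces a regular solution to be bounded in such an angle.

\medskip
{\bf Lemma 3.} {\it Let $\Phi$ be a regular solution of (\ref{gen}) which satisfies
(\ref{sub}), and let $m=1+1/(20A)$. Then the functions $K_s\Phi$, $0\le s\le1$, are
uniformly bounded in the angle $|y|\le-mx$.}

{\bf Proof.} Since $|w|^p\le C(1+|W(w)|)$, equation (\ref{int}) gives
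\begin{equation}\label{basic}
|\Phi(z)|^p\le C+C\int(1+|z-\tau|)^d\,e^{-\Re(z-\tau)^2/2}\,|\Phi(\tau)|\,|d\tau|
\end{equation}
for every admissible path. We shall use twice the fact that a sequence of nonnegative
numbers with $N_{j+1}^p\le C(1+N_j)$ is bounded.

{\it The negative axis.} Put $M(\alpha)=\sup_{x\le0}|\Phi(x)|e^{-\alpha x^2/2}$. By
(\ref{sub}), $M(\alpha_0)<\infty$ for some $0<\alpha_0<a$. Since $p(1-\alpha_0)>1$, we
can choose $b\in(\alpha_0,1)$ such that $\rho=b/(p(b-\alpha_0))<1$. Apply (\ref{basic})
with $z=x\le0$ and the real path. The half-axis $\tau\ge0$ contributes at most $C$, by
(\ref{reg}) and the inequality $(x-\tau)^2\ge x^2+\tau^2$. For $0<\alpha\le\alpha_0$
the other half-axis contributes at most
$$
CM(\alpha)\int_{-\infty}^\infty e^{-b(x-\tau)^2/2+\alpha\tau^2/2}d\tau
\le CM(\alpha)e^{p\rho\alpha x^2/2}.
$$
Thus $M(\rho\alpha)^p\le C(1+M(\alpha))$, with $C$ independent of $\alpha$. The sequence
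$M(\rho^j\alpha_0)$ is bounded, and so $M(0)<\infty$. One more application of
(\ref{basic}) with the real path gives
\begin{equation}\label{half}
|\Phi(x+iy)|^p\le C(1+|y|)^de^{y^2/2},\qquad x\le0 .
\end{equation}

{\it The angle.} Put $\sigma=1-1/(20A)$. Then
$$
\delta=\tfrac12(1-\sigma^2)-2A(m-\sigma)^2>0 .
$$
Let $\ell(z)=\max(0,|y|+mx)$ and, for $\beta\ge0$,
$$
N(\beta)=\sup_{x\le0}|\Phi(z)|\exp\bigl(-A\ell(z)^2-\beta y^2\bigr).
$$
By (\ref{half}), $N(1)<\infty$. Fix $z$ with $x\le0\le y$; the case $y\le0$ is symmetric.
We integrate along the path
$$
\tau(r)=z+r-i\sigma\min\{\max(r,0),\,|x|,\,y/\sigma\},\qquad r\in\RR .
$$
It arrives at $z$ horizontally, descends with slope $\sigma$ until it meets one of the
coordinate axes, and then continues horizontally. On this path $0\le\Im\tau\le y$.

For $r\le|x|$ the point $\tau$ lies in the left half-plane, and
$$
\Re(z-\tau)^2\ge(1-\sigma^2)r^2,\qquad\ell(\tau)\le\ell(z)+(m-\sigma)|r| .
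$$
For $r=|x|+\xi$ with $\xi\ge0$ we have $\tau=\xi+i\eta$, where $\eta=\ell(\tau(|x|))$, and
$$
\Re(z-\tau)^2\ge(1-\sigma^2)x^2+\xi^2,\qquad\eta\le\ell(z)+(m-\sigma)|x| .
$$
Use the definition of $N(\beta)$ on the first part of the path, and (\ref{reg}) with
$Q=1$ on the second. For $0<s\le1$ we obtain
\begin{equation}\label{path}
\frac{e^{-\Re(z-\tau)^2/2s}|\Phi(\tau)|}{e^{2A\ell(z)^2+\beta y^2}}\le
\begin{cases}
N(\beta)\,e^{-\delta r^2/s},&r\le|x|,\\
C\,e^{-\delta x^2-\xi-(1-s)\xi^2/2s},&r=|x|+\xi .
\end{cases}
\end{equation}
Insert this bound with $s=1$ into (\ref{basic}). Since $p\ge2$, the result is
$N(\beta/2)^p\le C(1+N(\beta))$, with $C$ independent of $\beta$. Hence $N(0)<\infty$,
and $\Phi$ is bounded where $\ell(z)=0$.

Finally, let $\beta=0$ and $\ell(z)=0$ in (\ref{path}). The integral of the right-hand
side over $r$ is at most $C\sqrt s$. Therefore $|K_s\Phi(z)|\le C$. Lemma 3 is proved.

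\medskip
In such an angle the heat flow can be inverted. Assume that all vacua are nondegenerate,
fix $A$, and put $\theta_0=\operatorname{arccot}m<\pi/4$. For a vacuum $v$ the function
$$
\chi_v(k)=P(k)-W'(v)e^{-k^2/2}
$$
does not vanish at $0$. It has finitely many zeros in each angle $|\arg k|\le\theta$ with
$\theta<\pi/4$, because the exponential decays there. Let $n(v)$ be the number of its
zeros with $|\arg k|\le\theta_0$, counted with multiplicity. Choose
$\theta_0<\theta<\theta_1<\pi/4$ and $0<\varepsilon<1$ so that no $\chi_v$ has further
zeros in the closure of
$$
\Omega=\{|\arg k|<\theta_1\}\cup\{|k|<\varepsilon\}.
$$
Let $\Xc$ be the Banach algebra of bounded holomorphic functions in the angle
$$
\Sigma=\{|\arg(-z)|<\pi/2-\theta\}.
$$
This angle is strictly narrower than the angle of Lemma 3.

Let $D=d/dz$, with the domain $\{w\in\Xc:w'\in\Xc\}$. If $|\arg k|>\theta$, there is
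$\phi$ with $|\phi|\le\pi/2-\theta$ and $\Re(ke^{i\phi})<0$. Then $e^{kz}\notin\Xc$, and
$$
(D-k)^{-1}w(z)=\int_0^{\infty e^{i\phi}}e^{k\tau}w(z-\tau)\,d\tau .
$$
The norm of this operator is $O(1/|k|)$ in each region $|\arg k|\ge\theta'>\theta$. Thus
$D$ is a sectorial operator, and we may use its holomorphic functional calculus
\cite[Ch.~2]{Haase}. If $f$ is holomorphic near $\overline\Omega$ and
$f(k)=f(\infty)+O(1/|k|)$ in $\overline\Omega$, then
$$
f(D)=f(\infty)+\frac1{2\pi i}\int_{\partial\Omega}\bigl(f(k)-f(\infty)\bigr)(k-D)^{-1}dk
$$
is a bounded operator. The map $f\mapsto f(D)$ is multiplicative and sends $(1+k)^{-1}$
to $G=(1+D)^{-1}$. Also $f(D)e^{\lambda z}=f(\lambda)e^{\lambda z}$ whenever
$e^{\lambda z}\in\Xc$.

Let $E$ and $P_0$ be the operators which correspond to $e^{-k^2/2}$ and to
$P(k)(1+k)^{-d}$. We consider in $\Xc$ the equation
\begin{equation}\label{inv}
P_0w=G^dE\,W(w).
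\end{equation}
All operators in it are bounded, and each vacuum is a solution.

\medskip
{\bf Theorem 1.} {\it Let all vacua of (\ref{gen}) be nondegenerate.

{\rm(a)} The solutions of (\ref{inv}) close to a vacuum $v$ form a complex manifold
$\Mc_v$ of dimension $n(v)$. The initial data $w^{(j)}(-1)$, $0\le j<n(v)$, are
coordinates on it.

{\rm(b)} Let $\Phi$ be a regular solution of (\ref{gen}), with the constant $A$ fixed
above, which satisfies (\ref{sub}). Then there is a vacuum $v$ such that
$\Phi(\cdot-T)\to v$ in $\Xc$ as $T\to+\infty$, and $\Phi(\cdot-T)\in\Mc_v$ for all large
$T$. In particular, $\Phi\equiv v$ if $n(v)=0$.}

By Lemma 1 the manifolds constructed for $A=1$ serve for all classical solutions at once.

{\bf Proof.} (a) Let $k_1,\dots,k_n$, $n=n(v)$, be the zeros of $\chi_v$ in $\Omega$. The
linearization of (\ref{inv}) at $v$ is the operator which corresponds to the function
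$$
\frac{\chi_v(k)}{(1+k)^d}=g(k)\prod_{j=1}^n\frac{k-k_j}{1+k}.
$$
The calculus applies both to $g$ and to $1/g$, so $g(D)$ is invertible.

Since $|\arg k_j|<\theta$, the function $e^{k_jz}$ decays exponentially in $\Sigma$. Hence
$D-k_j$ has a one-dimensional kernel. It also has the right inverse
$w\mapsto\int_0^ze^{k_j(z-\tau)}w(\tau)\,d\tau$. So each factor $(D-k_j)G$ is onto and has
a one-dimensional kernel. It follows that the linearization is onto and has an
$n$-dimensional kernel. This kernel contains the solutions of the ordinary differential
equation $\prod_j(D-k_j)w=0$, and therefore consists of them. They are determined by
their first $n$ initial data at $z=-1$. The implicit function theorem gives (a).

(b) By Lemma 3 the functions $\Phi(\cdot-T)$ are bounded by one constant on discs whose
radii tend to infinity with $T$. By the theorems of Montel and Liouville, every sequence
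$T_j\to+\infty$ has a subsequence along which they converge locally uniformly to a
constant $v$. Pass to the limit in (\ref{int}) at the point $z=-T_j$. The half-axis
$\tau\le0$ gives $P(0)v$ by dominated convergence, and the half-axis $\tau\ge0$ gives $0$
by (\ref{reg}). So $v$ is a vacuum.

The set of limit values of $\Phi(t)$ as $t\to-\infty$ is thus finite. It is also
connected, and hence it is a single point $v$. A bounded holomorphic function in an angle
which has a limit along the bisector tends to this limit uniformly in each narrower
angle. Therefore $\Phi(\cdot-T)\to v$ in $\Xc$.

It remains to derive (\ref{inv}). Fix $T\ge1$ and put $u_s=(K_s\Phi)(\cdot-T)$. By
Lemma 3 and Cauchy's estimates, each $z$-derivative of $u_s$ is bounded in $\Xc$ uniformly
in $s$. The heat equation then shows that $s\mapsto u_s$ belongs to $C^1([0,1];\Xc)$ and
has the derivative $\frac12D^2u_s$. Let $f_s(k)=e^{-sk^2/2}(1+k)^{-3}$. The integral
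defining $f_s(D)$ can be differentiated with respect to $s\in[0,1]$, and
$$
\frac d{ds}f_s(D)u_s=-\tfrac12(k^2f_s)(D)u_s+\tfrac12f_s(D)D^2u_s=0 .
$$
Hence $G^3Eu_1=G^3u_0$, that is, $Eu_1=u_0$. Apply $G^dE$ to the equality
$P(D)u_1=W(u_0)$. We get $P_0u_0=G^dE\,W(u_0)$, where $u_0=\Phi(\cdot-T)$. Theorem 1 is
proved.

\section{The Main Uniqueness Theorem}\label{main}

Theorem 1 leaves finitely many complex modes, and their number depends on $A$. For the
$p$-adic string we can exclude all of them.

\medskip
{\bf Theorem 2.} {\it Let $\Phi$ be a classical solution of (\ref{eq}) or, more
generally, a regular one. If $\Phi$ satisfies (\ref{sub}), then either $\Phi\equiv0$ or}
\begin{equation}\label{list}
\Phi(t)=v\,R(ce^{\lambda_0t}),\qquad v^{p-1}=1,\quad c\in\CC .
\end{equation}

{\bf Proof.} The vacua are $0$ and the roots of $v^{p-1}=1$, and they are nondegenerate.
Let $v$ be the vacuum given by Theorem 1. If $v=0$, then $\chi_v\equiv1$ and
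$\Phi\equiv0$. Otherwise we divide $\Phi$ by $v$ and assume that $v=1$.

The zeros of $\chi_1$ in the right half-plane are simple and equal to
$$
\lambda_j=\sqrt{2L+4\pi ij}=\sqrt{2L}\,(\cosh\psi_j+i\sinh\psi_j),\qquad
\sinh2\psi_j=2\pi j/L,\quad j\in\mathbb Z .
$$
Both $\Im\lambda_j$ and $\arg\lambda_j$ increase strictly with $j$. The zeros which lie in
$\Omega$ are those with $|j|\le J$, for some $J\ge0$. So $\dim\Mc_1=2J+1$, and
(\ref{inv}) has the form $w=Ew^p$.

{\it Parametrization of $\Mc_1$.} We show that the formal series of \cite{GKR} converges.
For a multi-index $\nu=(\nu_{-J},\dots,\nu_J)$ put $\lambda(\nu)=\sum\nu_j\lambda_j$.
Since $\Re(\lambda_j\lambda_l)=2L\cosh(\psi_j-\psi_l)\ge2L$, we have
$$
\bigl|e^{\lambda(\nu)^2/2}\bigr|\ge p^{|\nu|^2}.
$$
Hence we can define numbers $f_\nu$ by putting $f_\nu=1$ for $|\nu|\le1$ and
$$
\bigl(e^{\lambda(\nu)^2/2}-p\bigr)f_\nu={\sum}'f_{\nu^1}\cdots f_{\nu^p},\qquad|\nu|\ge2 .
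$$
Here $\nu^1+\dots+\nu^p=\nu$ and no $\nu^i$ equals $\nu$. The Taylor coefficients of
$R(\sum_j\xi_j)$ satisfy the same recursion with $p^{|\nu|^2}-p$ on the left. By
induction,
\begin{equation}\label{major}
|f_\nu|\le\frac{|\nu|!}{\nu!}\,r_{|\nu|}.
\end{equation}
Therefore, for each $\xi\in\CC^{2J+1}$, the function
\begin{equation}\label{multi}
w_\xi(z)=\sum_\nu f_\nu\,\xi^\nu e^{\lambda(\nu)z}
\end{equation}
is entire. The exponentials in (\ref{multi}) have norm $1$ in $\Xc$. So $\xi\mapsto w_\xi$
is a holomorphic map into $\Xc$, and the equality $w_\xi=Ew_\xi^p$ holds term by term. The
differential of this map at $\xi=0$ is injective. As the dimensions agree, it maps a
neighbourhood of $0$ onto a neighbourhood of $1$ in $\Mc_1$.

By Theorem 1, for large $T$ the function $\Phi(\cdot-T)$ coincides with some $w_\xi$ in
$\Sigma$, and hence in $\CC$. A translation only rescales the $\xi_j$. So we may assume
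that $\Phi=w_\xi$.

{\it Exclusion of the complex modes.} Suppose that $\xi_j\ne0$ for some $j>0$; the case
$j<0$ is symmetric. Let $l\ge1$ be the largest index with $\xi_l\ne0$, and write
$\lambda_l=\alpha+i\mu$. We shall compare two estimates of $\Phi$ near the negative
imaginary axis.

Only the multi-indices $\nu=(\nu',\nu_l)$ with $\nu'=(\nu_j)_{j<l}$ occur in
(\ref{multi}). Let $\Phi_{\nu'}$ be the sum of the terms with a given $\nu'$. Since
$e^{n^2\lambda_l^2/2}=p^{n^2}$, we have
$$
\Phi_0(z)=R(\xi_le^{\lambda_lz}).
$$
Let $S$ be the shift by $h=2\pi i/\lambda_l$. Then $S\Phi_{\nu'}=q_{\nu'}\Phi_{\nu'}$,
where $q_{\nu'}=e^{h\lambda(\nu')}$. If $\nu'\ne0$, the ratio $\lambda(\nu')/\lambda_l$ is
not real, and so $q_{\nu'}\ne1$. For an integer $M$, to be chosen below, put
$$
\Pi=\prod_{0<|\nu'|<M}\frac{S-q_{\nu'}}{1-q_{\nu'}},\qquad
\Psi=\sum_{|\nu'|\ge M}\Phi_{\nu'} .
$$
Then $\Pi$ is a polynomial in $S$ of some degree $B$, and
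\begin{equation}\label{filter}
\Phi_0=\Pi\Phi-\Pi\Psi .
\end{equation}

Consider the segments $I_Y=\{-iY+uh:0\le u\le B+1\}$ as $Y\to+\infty$. On $I_Y$ the modulus
of $\xi_le^{\lambda_lz}$ has the constant value $\rho=|\xi_l|e^{\mu Y}$, and
$$
\sum_{j<l}|\xi_je^{\lambda_jz}|\le\eta\rho,\qquad\eta=C_Me^{-\gamma Y},\quad
\gamma=\Im(\lambda_l-\lambda_{l-1})>0 .
$$
For large $Y$ we have $\eta\le1$, and (\ref{major}) gives on $I_Y$
$$
|\Psi|\le\sum_nr_n\rho^n\sum_{j\ge M}\binom nj\eta^j\le\eta^MR(2\rho).
$$
By (\ref{growth}), $R(2\rho)\le\rho^{C_0}R(\rho)$ for large $\rho$, where $C_0$ depends
only on $p$. Fix $M>C_0\mu/\gamma$. Then $\Psi=o(R(\rho))$ on $I_Y$.

As $u$ runs over $[0,1]$, the point $\xi_le^{\lambda_lz}$ runs over a full circle. So
$\Phi_0=R(\rho)$ for one such $u$. Evaluating (\ref{filter}) there and using
(\ref{growth}), we find
\begin{equation}\label{lower}
\ln\max_{I_Y}|\Phi|\ge\frac{a\mu^2}{4L}\,Y^2-O(Y).
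\end{equation}

On the other hand, $|\Phi(x+iy)|^p=|K\Phi(x+iy)|\le e^{y^2/2}(K|\Phi|)(x)$. All the
segments $I_Y$ lie in one vertical strip, and so
\begin{equation}\label{upper}
\ln\max_{I_Y}|\Phi|\le\frac{Y^2}{2p}+O(Y).
\end{equation}
It follows from (\ref{lower}) and (\ref{upper}) that $\mu^2\le2L/(p-1)$. Then
$\alpha^2=\mu^2+2L\le2Lp/(p-1)$, and
$$
2\pi l=\alpha\mu\le\frac{2L\sqrt p}{p-1}=\frac{L}{\sinh(L/2)}\le2 .
$$
This is impossible. Hence $\xi_j=0$ for all $j\ne0$, and
$\Phi(z)=R(\xi_0e^{\lambda_0z})$. Theorem 2 is proved.

\medskip
The proof also shows what happens to the series (\ref{multi}) when a complex mode is
present. It converges, and it satisfies (\ref{eq}) if the operator is applied to each
exponential separately. But its sum violates (\ref{upper}). So it solves neither the
differential equation nor the integral equation with an absolutely convergent integral.

Equation (\ref{eq}) is invariant under $t\to-t$. Theorem 2 therefore has the following
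consequence: {\it a regular solution which tends to the true vacuum as $t\to+\infty$
vanishes identically.} No assumption on its past is needed here.

\section{Oscillations of the Rolling Solution}\label{osc}

Up to translation, exactly two nonconstant real regular solutions start at $\Phi=1$. The
solution $R(e^{\lambda_0t})$ increases and, by (\ref{growth}), equals
$\exp(at^2/2+O(t))$ as $t\to+\infty$. The other one moves towards the true vacuum.

\medskip
{\bf Theorem 3.} {\it All zeros of $R$ are real and negative. The solution
$\Phi(t)=R(-e^{\lambda_0t})$ satisfies $|\Phi(t)|\le\exp(at^2/2+O(t))$ as $t\to+\infty$.
There is an increasing sequence $t_n=\lambda_0n/a+O(\sqrt n)$ such that}
$$
(-1)^n\Phi(t_n)=\exp\bigl(at_n^2/2+O(t_n)\bigr).
$$

{\bf Proof.} The upper bound follows from $|\Phi(t)|\le R(e^{\lambda_0t})$.

We use Laguerre's theorem \cite[Ch.~VIII]{Levin}: if a real polynomial $\sum s_n\zeta^n$
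has only real zeros and $0<q<1$, then $\sum q^{n^2}s_n\zeta^n$ has only real zeros. Let
$R_0=1+\zeta$, and let $R_{j+1}$ be obtained from $R_j^p$ by multiplying the $n$-th
coefficient by $p^{-n^2}$. All $R_j$ have only negative zeros, and their first two
coefficients equal $1$. By induction, the $n$-th coefficient of $R_j$ is nondecreasing in
$j$ and does not exceed $r_n$. The limits satisfy (\ref{rec}). Hence $R_j\to R$ locally
uniformly, and the zeros of $R$ are negative by Hurwitz's theorem.

By Newton's inequalities the coefficients $s_n$ of $R_j^p$ satisfy
$ns_n^2\ge(n+1)s_{n-1}s_{n+1}$. In the limit $s_n$ becomes $p^{n^2}r_n$, so
\begin{equation}\label{newton}
r_n^2\ge p^2\,\frac{n+1}n\,r_{n-1}r_{n+1},\qquad n\ge1 .
\end{equation}

We now argue as Hutchinson did in \cite{Hut}. Put $\rho_n=\sqrt{r_{n-1}/r_{n+1}}$. By
(\ref{newton}), $\rho_{n+1}\ge4\rho_n$. For fixed $n$ the sequence $T_j=r_j\rho_n^j$ is
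logarithmically concave, and $T_{n\pm1}\le\frac12\sqrt{n/(n+1)}\,T_n$. Hence $T_j$
decreases on both sides of $j=n$, and
$$
T_n\ge(-1)^nR(-\rho_n)\ge T_n-T_{n-1}-T_{n+1}\ge\frac{T_n}{2n+2}.
$$
Let $\tau=\ln\rho_n$. Since $T_n$ is the largest term, Lemma 2 and (\ref{growth}) give
$$
\ln T_n=n\tau-\frac{Ln^2}a+O(n)=\frac{a\tau^2}{4L}+O(\tau).
$$
Thus $(n-a\tau/2L)^2=O(n+\tau)$, which means that $\tau=2Ln/a+O(\sqrt n)$. It remains to
put $t_n=\tau/\lambda_0$. Theorem 3 is proved.

\medskip
In the original time variable of (\ref{padic}) the mean distance between the points $t_n$
is $\sqrt2\,p\ln p/(p-1)$, and the amplitude is
$\exp\bigl(\frac{p-1}{2p\ln p}t^2+O(t)\bigr)$.

\section{Boundary Problems for Nonnegative Solutions}\label{pos}

We now drop regularity and consider all measurable functions $\Phi:\RR\to[0,\infty)$,
$\Phi\not\equiv0$, such that
\begin{equation}\label{inteq}
K\Phi(t)=\Phi^p(t),\qquad t\in\RR .
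\end{equation}
The function $e^{t^2/2}K\Phi(t)$ is an everywhere convergent Laplace transform of a
positive measure. So $\Phi^p$ is entire, and $\Phi$ is positive and real-analytic.

Positive solutions of linear convolution equations are integrals of exponentials
\cite{Deny}. In the present case the integral is replaced by a supremum, as in max-plus
potential theory \cite{AGW}. Let $\Hc$ be the set of upper semicontinuous functions
$H:\RR\to[-\infty,\infty)$ such that
$$
H(0)=0,\qquad H(pk)=pH(k).
$$
Equivalently, $H(\pm p^u)=p^uh_\pm(u)$, where $h_+$ and $h_-$ are arbitrary upper
semicontinuous functions from $\RR/\mathbb Z$ to $[-\infty,\infty)$. In particular,
$H(k)\le C|k|$.

\medskip
{\bf Theorem 4.} {\it For every nonnegative solution $\Phi\not\equiv0$ of (\ref{inteq})
the limit
\begin{equation}\label{trace}
H(k)=\lim_{n\to\infty}p^{-n}\Bigl(\ln\Phi(p^nk/a)-\frac{p^{2n}k^2}{2a}\Bigr)
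\end{equation}
exists in $[-\infty,\infty)$. The map $\Phi\mapsto H$ is a bijection of the set of these
solutions onto $\Hc$. We have $\Phi(t)\to1$ as $t\to-\infty$ if and only if $H(k)=-\infty$
for all $k<0$.}

{\bf Proof.} Put $e_k(t)=\exp(kt-k^2/2a)$ and $M_h=\sup_ke^{h(k)}e_k$, so that
\begin{equation}\label{Mh}
\ln M_h(t)=\frac{at^2}2+\sup_k\Bigl(h(k)-\frac{(k-at)^2}{2a}\Bigr).
\end{equation}
We introduce two monotone operators,
$$
Tf=(Kf)^{1/p},\qquad T_0f(t)=\Bigl(\sup_\tau f(\tau)e^{-(t-\tau)^2/2}\Bigr)^{1/p}.
$$
A direct computation gives $Te_{pk}=T_0e_{pk}=e_k$. Since $T_0$ commutes with suprema,
\begin{equation}\label{trop}
TM_h\ge T_0M_h=M_{h(p\,\cdot)/p}.
\end{equation}

There is also an estimate in the other direction. Let $\Cc_B$ be the class of measurable
$f$ with $1\le f(t)\le\exp(at^2/2+B(1+|t|))$. We claim that for a sufficiently large
$C_1=C_1(B)\ge1$ the weight $q(t)=C_1(1+|t|)$ satisfies
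\begin{equation}\label{weight}
T(qf)\le q\,T_0f,\qquad f\in\Cc_B .
\end{equation}
Indeed, consider the integral $K((1+|\tau|)f)(t)$. Since $a<1$, there is $B'=B'(B)$ such
that the region $|\tau|>B'(1+|t|)$ contributes at most $1$, and $1\le(T_0f)^p$. The
remaining region contributes at most $C(1+|t|)^2(T_0f)^p$. Since $p\ge2$, (\ref{weight})
holds with $C_1=C+1$.

{\it The limit (\ref{trace}).} Let $\Phi$ be a solution. We first show that $\ln\Phi$ is
convex. The function $g=e^{\alpha t^2/2}\Phi$ is logarithmically convex for $\alpha=1/p$,
because $g^p$ is then a Laplace transform. If this property holds for some $\alpha>0$,
then by H\"older's inequality
$$
e^{\alpha t^2/(2+2\alpha)}\,\Phi^p(t)=\frac1{\sqrt{2\pi}}\int_{-\infty}^\infty
g\Bigl(\frac t{1+\alpha}+u\Bigr)e^{-(1+\alpha)u^2/2}du
$$
is logarithmically convex. So the property holds for $\alpha/(p+p\alpha)$, and in the
limit for $\alpha=0$. In particular $\Phi$ is convex. Jensen's inequality gives
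$\Phi^p\ge\Phi$, that is, $\Phi\ge1$.

A finite convex function is the supremum of its affine minorants. Hence $\Phi=M_h$, where
$h(k)=\inf_t\ln(\Phi(t)/e_k(t))$. The function $h$ is upper semicontinuous and
$0\le h(0)<\infty$. Applying $T$ to the inequality $\Phi\ge e^{h(pk)}e_{pk}$, we get
$h(pk)\le ph(k)$. So the functions $h_n(k)=p^{-n}h(p^nk)$ decrease to some $H\in\Hc$.

Since $h$ is bounded above on $[-1,1]$, the same inequality gives $h(k)\le C(1+|k|)$.
Thus all $M_{h_n}$ lie in one class $\Cc_B$. By (\ref{trop}), (\ref{weight}) and
induction, $\Phi\le qM_{h_n}$ for all $n$. For fixed $t$ the suprema defining $M_{h_n}(t)$
may be taken over one compact set. As the $h_n$ are upper semicontinuous and decrease,
$M_{h_n}(t)\to M_H(t)$. Therefore
\begin{equation}\label{two}
M_H\le\Phi\le qM_H .
\end{equation}
By (\ref{Mh}) and (\ref{two}), the expression under the limit in (\ref{trace}) equals
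$$
\sup_u\Bigl(H(u)-\frac{p^n(u-k)^2}{2a}\Bigr)+o(1).
$$
It tends to $H(k)$, because $H$ is upper semicontinuous and $H(u)\le C|u|$.

{\it Existence.} Let $H\in\Hc$. Then $M_H$ lies in some $\Cc_B$, and $T_0M_H=M_H$. By
(\ref{trop}) and (\ref{weight}) the iterations $T^nM_H$ increase and do not exceed $qM_H$.
Their limit solves (\ref{inteq}) and satisfies (\ref{two}). Hence it satisfies
(\ref{trace}).

{\it Uniqueness.} Let $\Phi_1$ and $\Phi_2$ have the same $H$. By (\ref{two}), for every
$\varepsilon>0$,
$$
\Phi_1\le C_\varepsilon(e^{\varepsilon t}+e^{-\varepsilon t})\,\Phi_2 .
$$
The operator $T$ is subadditive, and for all real $\varepsilon$ and $u$
$$
T\bigl[Ce^{\varepsilon t}\Phi_2(t+u)\bigr]
=\bigl(Ce^{\varepsilon^2/2}\bigr)^{1/p}e^{\varepsilon t/p}\,\Phi_2(t+u+\varepsilon).
$$
Apply $T^n$ and let $n\to\infty$. We obtain
$\Phi_1(t)\le\Phi_2(t+\varepsilon/a)+\Phi_2(t-\varepsilon/a)$, and so $\Phi_1\le2\Phi_2$.
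Applying $T^n$ again, we get $\Phi_1\le2^{p^{-n}}\Phi_2$ for all $n$. By symmetry,
$\Phi_1=\Phi_2$.

{\it The limit at $-\infty$.} If $H=-\infty$ on $k<0$, then $M_H$ is nondecreasing, and so
is $\Phi=\lim T^nM_H$. Its limit $v\ge1$ at $-\infty$ satisfies $v=v^p$ by dominated
convergence, so $v=1$. If $H(k)>-\infty$ for some $k<0$, then $\Phi\ge e^{H(k)}e_k$ is
unbounded at $-\infty$. Theorem 4 is proved.

\medskip
Thus the positive solutions of (\ref{inteq}) which leave the vacuum $\Phi=1$ depend on an
arbitrary function $h_+$. All of them obey the bound of Lemma 1(b). By Theorem 2, the only
entire ones are $R(ce^{\lambda_0t})$ with $c\ge0$. Each of the others has a branch point at
a complex zero of $\Phi^p$ and, although real-analytic, is not a classical solution.

\section{Equations of Motion in String Field Theory}\label{sft}

Consider the equation
\begin{equation}\label{sfteq}
(1-\partial_t^2)\,e^{\kappa\partial_t^2}\Phi=\Phi^p,\qquad\kappa>0 .
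\end{equation}
Put $\kappa_0=\ln(3\sqrt3/4)=0.26162\ldots$ For $p=2$ and $\kappa=2\kappa_0$ this is cubic
open string field theory truncated to the tachyon \cite{MZ,EFZ}. For $p=3$ and
$\kappa=\kappa_0$ it is the approximate tachyon equation of the fermionic string
\cite{AJK,Vol}. In both cases $\kappa p<\pi/3$.

The unstable vacuum is now $\Phi=0$, and the true vacua are the nonzero ones. The equation
linearized at a true vacuum has infinitely many damped oscillating solutions
\cite{GKR,Vol}, along which the field might be expected to settle. For regular solutions
this does not happen. Here regularity is understood after the change of time unit which
brings (\ref{sfteq}) to the form (\ref{gen}) with $P(k)=1-k^2/2\kappa$.

Define $F(\zeta)=\sum g_n\zeta^n$ by $g_0=0$, $g_1=1$ and
$$
(1-n^2)e^{\kappa n^2}g_n={\sum}'g_{n_1}\cdots g_{n_p},\qquad n\ge2 .
$$
By Lemma 2 the function $F$ is entire, and $F(ce^t)$ is a classical solution of
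(\ref{sfteq}).

\medskip
{\bf Theorem 5.} {\it Let $\kappa p\le\pi/3$, and let $\Phi$ be a regular solution of
(\ref{sfteq}) with $\limsup_{t\to-\infty}t^{-2}\ln|\Phi(t)|<a/(4\kappa)$. Then $\Phi$ is a
vacuum or $\Phi(t)=F(ce^t)$ for some $c\in\CC$. In particular, no nonconstant regular
solution tends to a true vacuum as $t\to-\infty$ or as $t\to+\infty$.}

{\bf Proof.} The vacua are nondegenerate, so Theorem 1 applies. For $v=0$ we have
$\chi_v=P$ and $n(0)=1$. The functions $F(ce^t)$ satisfy (\ref{inv}) term by term and
form a nonsingular holomorphic curve through $0$. So they fill a neighbourhood of $0$ in
$\Mc_0$, and $\Phi$ is one of them.

Let $v\ne0$. To prove that $n(v)=0$, it is enough to show that the equation
$(1-z)e^{\kappa z}=p$, where $z=k^2/2\kappa$, has no roots with $x\ge0$. There are no real
ones, because $(1-x)e^{\kappa x}\le e^{(\kappa-1)x}\le1$. Suppose that $x\ge0$ and $y>0$,
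and put $\psi=\kappa y$. Then $1-z=pe^{-\kappa x}e^{-i\psi}$. Hence $y\le p$ and
$0<\psi\le\pi/3$. Since $\kappa\le\pi/6$,
$$
1-x=\frac{\psi\cot\psi}\kappa\ge\frac{\pi}{3\sqrt3}\cdot\frac6\pi>1,
$$
which is a contradiction. The case $y<0$ follows by conjugation.

The last assertion follows from the first and from the symmetry $t\to-t$. Theorem 5 is
proved.

\medskip
Two questions are not answered here. The first concerns the classical solutions of
(\ref{eq}) for which (\ref{sub}) fails in both directions of time, as it does for the
Gaussian: we do not know whether they too form finite-dimensional families. The second is
to extend Theorem 4 to unbounded solutions which change sign.

\begin{thebibliography}{99}

\bibitem{EW} D.A.~Eliezer and R.P.~Woodard, {\it The problem of nonlocality in string
theory}, Nucl. Phys. B325 (1989) 389.

\bibitem{Sen} A.~Sen, {\it Rolling tachyon}, JHEP 04 (2002) 048.

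\bibitem{BFOW} L.~Brekke, P.G.O.~Freund, M.~Olson and E.~Witten, {\it Non-archimedean
string dynamics}, Nucl. Phys. B302 (1988) 365.

\bibitem{VV} V.S.~Vladimirov and Ya.I.~Volovich, {\it On the nonlinear dynamical equation
in the $p$-adic string theory}, math-ph/0306018.

\bibitem{V} V.S.~Vladimirov, {\it On the equation of the $p$-adic open string for the
scalar tachyon field}, math-ph/0507018.

\bibitem{Kh} Kh.A.~Khachatryan, {\it On the solvability of a boundary value problem in
$p$-adic string theory}, Trans. Moscow Math. Soc. 79 (2018) 101--115.

\bibitem{KhKh} A.Kh.~Khachatryan and Kh.A.~Khachatryan, {\it A uniqueness theorem for a
nonlinear singular integral equation arising in $p$-adic string theory}, Proc. Yerevan
State Univ., Phys. Math. Sci. 53 (2019) 17--22.

\bibitem{MZ} N.~Moeller and B.~Zwiebach, {\it Dynamics with infinitely many time
derivatives and rolling tachyons}, hep-th/0207107.

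\bibitem{BK} N.~Barnaby and N.~Kamran, {\it Dynamics with infinitely many derivatives: the
initial value problem}, arXiv:0709.3968.

\bibitem{GKR} J.~Gomis, K.~Kamimura and T.~Ram\'{\i}rez, {\it Physical degrees of freedom
of non-local theories}, hep-th/0311184.

\bibitem{EFZ} H.~Erbin, A.H.~F{\i}rat and B.~Zwiebach, {\it Initial value problem in
string-inspired nonlocal field theory}, arXiv:2111.03672.

\bibitem{CMN} G.~Calcagni, M.~Montobbio and G.~Nardelli, {\it Localization of nonlocal
theories}, Phys. Lett. B662 (2008) 285.

\bibitem{CPR} A.~Ch\'avez, H.~Prado and E.G.~Reyes, {\it The Borel transform and linear
nonlocal equations: applications to zeta-nonlocal field models}, arXiv:1907.02617.

\bibitem{FH} M.~Fujita and H.~Hata, {\it Time dependent solution in cubic string field
theory}, JHEP 05 (2003) 043.

\bibitem{Haase} M.~Haase, {\it The Functional Calculus for Sectorial Operators},
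Birkh\"auser, 2006.

\bibitem{Levin} B.Ya.~Levin, {\it Distribution of Zeros of Entire Functions}, Amer. Math.
Soc., 1980.

\bibitem{Hut} J.I.~Hutchinson, {\it On a remarkable class of entire functions}, Trans.
Amer. Math. Soc. 25 (1923) 325--332.

\bibitem{Deny} J.~Deny, {\it Sur l'\'equation de convolution $\mu=\mu*\sigma$},
S\'eminaire Brelot--Choquet--Deny 4 (1959--1960), no.~5.

\bibitem{AGW} M.~Akian, S.~Gaubert and C.~Walsh, {\it The max-plus Martin boundary}, Doc.
Math. 14 (2009) 195--240.

\bibitem{AJK} I.Ya.~Aref'eva, L.V.~Joukovskaya and A.S.~Koshelev, {\it Time evolution in
superstring field theory on non-BPS brane. I}, JHEP 09 (2003) 012.

\bibitem{Vol} Ya.~Volovich, {\it Numerical study of nonlinear equations with infinite
number of derivatives}, math-ph/0301028.

\end{thebibliography}

\end{document}
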